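# Non-elliptic Gaudin models and their associated Knizhnik–Zamolodchikov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the off-shell Bethe Ansatz for the Gaudin model of every rational and every trigonometric classical $r$-matrix, for any simple Lie algebra and any highest weight modules. No invariance under a Cartan subalgebra is assumed. One explicit vector gives both eigenvectors of the Gaudin Hamiltonians and integral solutions of the Knizhnik–Zamolodchikov equations. In the trigonometric case we also prove that, for generic coupling, these integrals determine all solutions. The $A_2^{(2)}$ model is a special case.

## 1. Introduction

Integrable magnets with long-range interactions are governed by the classical Yang–Baxter equation

$$[r_{12}(u),\,r_{13}(u+v)+r_{23}(v)]+[r_{13}(u+v),\,r_{23}(v)]=0, \tag{1.1}$$

where $r(u)\in\mathfrak g\otimes\mathfrak g$ and $\mathfrak g$ is a complex simple Lie algebra. Belavin and Drinfeld [1] proved that a nondegenerate meromorphic solution is skew-symmetric and has a simple pole at $u=0$ with residue proportional to the Casimir tensor. Up to equivalence, it is rational, trigonometric or elliptic.

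Each solution defines commuting Gaudin Hamiltonians [2] on $V=V_1\otimes\cdots\otimes V_N$,

$$G_a=\theta^{(a)}+\sum_{b\ne a}r_{ab}(z_a-z_b), \tag{1.2}$$

and a compatible system of Knizhnik–Zamolodchikov (KZ) equations [3],

$$\kappa\,\partial_{z_a}\Psi=G_a\Psi. \tag{1.3}$$

Here $\theta\in\mathfrak g$ is an optional external field with $[\theta\otimes1+1\otimes\theta,r(u)]=0$.

The off-shell Bethe Ansatz treats both problems at once. One seeks $V$-valued functions $\omega,\eta_{aj}$ and scalar functions $g_a,g_j$ of $z$ and of auxiliary variables $t_1,\dots,t_n$, such that

$$(\kappa\partial_{z_a}+g_a-G_a)\,\omega=\sum_{j=1}^n(\kappa\partial_{t_j}+g_j)\,\eta_{aj}. \tag{1.4}$$

At $\kappa=0$, the Bethe equations $g_j=0$ make $\omega$ an eigenvector. For $\kappa\neq0$, integration over $t$ gives solutions of (1.3).

For the standard rational $r$-matrix this is the work of Schechtman and Varchenko [4], Babujian and Flume [5], and Feigin, Frenkel and Reshetikhin [6]. The standard untwisted trigonometric case is treated in [7]. Kurak and Lima-Santos [8] handled the twisted matrix $A_2^{(2)}$ in the vector representation. Vicedo and Young [9] then found Bethe eigenvectors for cyclotomic models with any finite order automorphism, and asked whether their formula also solves the corresponding KZ equations; see also [10]. Skrypnyk [11] treated classes of Cartan-invariant $r$-matrices for $\mathfrak{gl}_n$.

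All these models conserve weights, and the constructions use this fact. Most solutions of (1.1) do not. These include the trigonometric solutions with a nontrivial Belavin–Drinfeld triple and most of Stolin's rational solutions [12]. For them, the Bethe Ansatz results we know are in rank one and proceed case by case [13, 14]. Etingof and Schiffmann [15] solved KZ-type equations for Belavin–Drinfeld triples by traces of intertwiners, rather than by integrals. Elliptic models need other methods [16].

In this paper we prove three results.

1. Every rational or trigonometric $r$-matrix preserves a Borel subalgebra, and no elliptic one does.
2. Whenever $r$ preserves a Borel subalgebra, (1.4) holds for an explicit vector $\omega$, for all $\kappa$ and all highest weight modules.
3. For trigonometric $r$ and generic $\kappa$, integrals of $\omega$ give a basis of solutions of (1.3). For nontrivial triples, explicit resonant weights require a limit of such integrals.

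Several of our tools are borrowed. Coinvariants were applied to Gaudin models in [6, 17]. Ramadas and Belkale [18] expressed the forms of [4] as correlators of simple root currents. The BRST operator and the ghost-corrected currents are adapted from quantum Drinfeld–Sokolov reduction [19], and nested contours appear in [20].

Section 2 finds the pseudo-vacuum, and Section 3 constructs the Bethe vectors. The off-shell equation is proved in Section 4. Section 5 deals with the KZ equations, and Section 6 contains our conclusions.

## 2. Pseudo-vacuum of the Algebraic Bethe Ansatz

Fix a positive multiple $(\,,)$ of the Killing form, and define $h^\vee$ by $\operatorname{tr}(\operatorname{ad}X\operatorname{ad}Y)=2h^\vee(X,Y)$. With dual bases $J^I,J_I$ and summation over repeated indices, write $r(u)=R(u)J^I\otimes J_I$. We normalize $r$ so that

$$R(u)=u^{-1}+R_0+O(u),\qquad R(u)^T=-R(-u). \tag{2.1}$$

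Equation (1.1) then reads

$$[R(s-x)X,R(s-y)Y]=R(s-x)[X,R(x-y)Y]+R(s-y)[R(y-x)X,Y]. \tag{2.2}$$

We call a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$ *invariant* if

$$R(u)\,\mathfrak n\subset\mathfrak n\quad\text{for all }u. \tag{2.3}$$

Since $\mathfrak b=\mathfrak n^\perp$, the operator $R(u)$ then preserves $\mathfrak b$ as well. For $\theta\in\mathfrak b$, the product of the highest weight vectors is a common eigenvector of the $G_a$, that is, a pseudo-vacuum. An equivalence of $r$-matrices only transports the eigenvalue problem, so we use the normal forms of [1].

**Trigonometric solutions.** Let $\sigma$ be a possibly twisted Coxeter automorphism of order $\ell$, with eigenspaces $\mathfrak g_j$. Its fixed subalgebra $\mathfrak h_0=\mathfrak g_0$ is abelian. The weights of $\mathfrak h_0$ on $\mathfrak g_1$ form the affine Dynkin diagram $\Gamma$. They span $\mathfrak h_0^*$ and satisfy a single linear relation, which has positive coefficients.

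A triple is an isometry $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ whose iterates take every root out of $\Gamma_1$. By [1, Theorem 6.1], every trigonometric solution is equivalent to $R=R^{\rm st}+R^\tau$, where

$$R^{\rm st}(u)\big|_{\mathfrak h_0}=S+\tfrac12\coth\tfrac u2,\qquad R^{\rm st}(u)\big|_{\mathfrak g_j}=\frac{e^{ju/\ell}}{e^u-1}\quad(0<j<\ell), \tag{2.4}$$

$$r^\tau(u)=\sum_{\alpha}\sum_{m\ge1}\left(e^{-|\alpha|u/\ell}E_{-\alpha}\otimes E_{\tau^m\alpha}-e^{|\alpha|u/\ell}E_{\tau^m\alpha}\otimes E_{-\alpha}\right). \tag{2.5}$$

Here $\alpha$ runs over the positive roots generated by $\Gamma_1$, $|\alpha|$ is the height, and the $E$'s are suitably normalized root vectors. The operator $S$ is skew and obeys a linear condition that we shall not need.

For $\alpha\in\Gamma$, let $p(\alpha)$ be the number of times $\tau^{-1}$ can be applied to $\alpha$. For a suitable constant $c_0$, the numbers $p(\alpha)-c_0$ obey the linear relation of $\Gamma$. They are therefore the values $\alpha(\varpi)$ of an element $\varpi\in\mathfrak h_0$, and $(\tau\alpha-\alpha)(\varpi)=1$.

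Perturb $\varpi$ slightly, keeping these differences positive, so that no nonzero weight of $\mathfrak h_0$ on $\mathfrak g$ vanishes on it. The centralizer $\mathfrak h$ of $\mathfrak h_0$ is a Cartan subalgebra [21, Lemma 8.1]. Let $\mathfrak n$ and $\mathfrak n_-$ be the parts of positive and negative degree for $\operatorname{ad}\varpi$. The operator $R^{\rm st}$ preserves the degree and $R^\tau$ strictly raises it. Hence (2.3) holds.

**Rational solutions.** Now $R(u)-u^{-1}$ is a polynomial. We argue by induction, allowing $\mathfrak g$ to be replaced by any Levi subalgebra $\mathfrak l$ with the restricted form. The abelian case is trivial.

Otherwise it suffices to find a proper parabolic subalgebra $\mathfrak p$ whose nilradical $\mathfrak u$ is preserved by $R(u)$. Indeed, $R$ then preserves $\mathfrak p=\mathfrak u^\perp$ and induces a solution of (2.1), (2.2) on $\mathfrak p/\mathfrak u$. The preimage of an invariant Borel subalgebra of $\mathfrak p/\mathfrak u$ is invariant.

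Let $W\subset\mathfrak l((s^{-1}))$ be the closed span of the expansions of the functions $R(s-y)X$ at $s=\infty$. By (2.1) and (2.2), it is a subalgebra complementary to $\mathfrak l[s]$, and it equals its own orthogonal for the residue pairing. It is also an *order*: it lies between $s^{-M}\mathfrak l[[s^{-1}]]$ and $s^{M}\mathfrak l[[s^{-1}]]$ for some $M$.

We use Stolin's theorem [12], [22, Theorem 4.7]. If $\mathfrak s$ is simple and an order $W'$ satisfies $W'+\mathfrak s[s]=\mathfrak s((s^{-1}))$, then a polynomial automorphism takes $W'$ into the maximal order attached to some vertex of the extended Dynkin diagram. For the affine vertex this order is $\mathfrak s[[s^{-1}]]$. For any other vertex it lies in $\mathfrak q((s^{-1}))+s^{-1}\mathfrak s[[s^{-1}]]$, with $\mathfrak q$ a maximal parabolic subalgebra [23].

Apply this theorem to the projections of $W$ onto the simple ideals of $\mathfrak l$, and call the transformed algebra $\widetilde W=A(s)^{-1}W$. We claim that

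$$\widetilde W\subset\mathfrak p((s^{-1}))+s^{-1}\mathfrak l[[s^{-1}]] \tag{2.6}$$

for some proper parabolic $\mathfrak p$. This is clear unless every ideal gives the affine vertex.

In that case put $\mathfrak l'=[\mathfrak l,\mathfrak l]$, and let $\mathfrak f\subset\mathfrak l'$ be the subalgebra of constant terms of the $\mathfrak l'$-components of $\widetilde W$. If $\mathfrak f$ lies in a proper parabolic subalgebra, (2.6) again holds. Suppose it does not. Then $\mathfrak f$ is nonzero and semisimple [24], so $\mathfrak l'=\mathfrak f\oplus\mathfrak f^\perp$. Taking orthogonals gives

$$\widetilde W\supset s^{-1}\mathfrak f^\perp+s^{-2}\mathfrak l'[[s^{-1}]].$$

Modulo this space, the derived algebra of $\widetilde W$ is a subalgebra of $\mathfrak f\oplus s^{-1}\mathfrak f$ that maps onto $\mathfrak f$. By Levi's theorem and Whitehead's lemma, there is $\xi\in\mathfrak f$ with $X+s^{-1}[\xi,X]\in\widetilde W$ for all $X\in\mathfrak f$. A nonzero $X$ commuting with $\xi$ then lies in $\widetilde W\cap\mathfrak l[s]=0$. This contradiction proves (2.6).

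Taking orthogonals in (2.6) gives $s^{-1}\mathfrak u[[s^{-1}]]\subset\widetilde W$. For $X\in\mathfrak u$, the function $A(s)X/(s-y)$ therefore belongs to $W$. It differs from $R(s-y)A(y)X$ by a polynomial, so the two are equal. Thus

$$R(u)\,A(y)\mathfrak u\subset A(y+u)\mathfrak u. \tag{2.7}$$

The polynomial curve $A(y)\mathfrak u$ in the projective variety of conjugates of $\mathfrak u$ has a limit $\mathfrak u_\infty$ as $y\to\infty$. Passing to the limit in (2.7) gives $R(u)\mathfrak u_\infty\subset\mathfrak u_\infty$, which completes the induction.

**Elliptic solutions.** These exist only for $\mathfrak{sl}_n$. Under shifts by the two basic poles, $R(u)$ is multiplied by the conjugations by two matrices with no common eigenvector [1]. Since $R(u)$ is generically invertible, (2.3) would force both matrices to preserve a flag, which is impossible.

We have proved: *an invariant Borel subalgebra exists for every rational and trigonometric normal form, and for no elliptic one.*

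## 3. Structure of the Gaudin Models

Let $r$ be any solution with an invariant Borel subalgebra, and let $\theta\in\mathfrak b$. Let $V_a$ be a module with highest weight $\lambda_a$ and highest vector $v_a$, and put $v=\otimes_av_a$. We identify $\mathfrak h^*$ with $\mathfrak h$.

Attach to each $t_j$ a simple root $\alpha_j$, repetitions allowed, and root vectors $e_j,f_j$ with $(e_j,f_j)=1$. Put $\lambda_j=-\alpha_j$. The indices $p,q$ run over all points $y_p\in\{z_a,t_j\}$, whose differences avoid the poles of $r$. If $\bar R$ is the operator induced by $R$ on $\mathfrak b/\mathfrak n=\mathfrak h$, the scalar functions in (1.4) will be

$$g_p=(\theta,\lambda_p)+\sum_{q\ne p}\big(\lambda_p,\bar R(y_p-y_q)\lambda_q\big). \tag{3.1}$$

**The Gaudin algebra.** Let $\mathcal A$ be the span of the functions $\partial_s^mR(s-y_p)X$ with $X\in\mathfrak g$. Let $\mathcal B$ be the span of those with $X\in\mathfrak b$. By (2.2) and (2.3), both are Lie algebras, and their elements are determined by their arbitrary polar parts at the $y_p$. By (2.1),

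$$\sum_p\operatorname{Res}_{y_p}(F,F_1)=0\qquad(F,F_1\in\mathcal A). \tag{3.2}$$

Here and below, identities for derivatives and for coinciding poles follow by differentiation and continuity.

The regular part of $r$ defines an element

$$d=(R_0J^I)\,J_I=\tfrac12[R_0J^I,J_I]\in\mathfrak g,\qquad (d,X)=\tfrac12\operatorname{tr}_{\mathfrak g}(R_0\operatorname{ad}X).$$

For $X\in\mathfrak b$, the operator $R_0\operatorname{ad}X$ vanishes on $\mathfrak b/\mathfrak n$. By transposition, it has equal traces on $\mathfrak n$ and $\mathfrak g/\mathfrak b$. Hence

$$(d,X)=\operatorname{tr}_{\mathfrak b}(R_0\operatorname{ad}X)\qquad(X\in\mathfrak b). \tag{3.3}$$

Put $\chi_Y(F)=\sum_p\operatorname{Res}_{y_p}(Y,F)$. By (2.2), $\chi_Z$ is a character of $\mathcal A$ if

$$(Z,[X,R(x-y)Y])=(Z,[Y,R(y-x)X]).$$

For $Z=\theta$ this holds because $\operatorname{ad}\theta$ commutes with $R$. For $Z=d$, regard (2.2) as an identity of operators acting on $Y$. Multiply it by $\operatorname{ad}Y$, take the trace and let $s\to y$. The result is

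$$2(d,[Y,R(y-x)X])=\operatorname{tr}\big(\operatorname{ad}Y\,R(y-x)\operatorname{ad}X\,R(x-y)\big)-2h^\vee(Y,R'(y-x)X).$$

The right side is symmetric under $(X,x)\leftrightarrow(Y,y)$, so $\chi_d$ is a character too.

**Ward identities.** At each point we place currents, a boson and a pair of fermionic ghosts:

$$\begin{aligned}
[X[m],Y[l]]&=[X,Y][m+l]+km(X,Y)\delta_{m+l,0}, && k=-\kappa-h^\vee,\\
[a_H[m],a_{H'}[l]]&=\kappa m(H,H')\delta_{m+l,0}, && H,H'\in\mathfrak h,\\
\{\beta_X[m],\gamma_Y[l]\}&=(X,Y)\delta_{m+l,-1}, && X\in\mathfrak b,\ Y\in\mathfrak g/\mathfrak n .
\end{aligned} \tag{3.4}$$

For $X\in\mathfrak b$, the symbol $a_X$ refers to the Cartan component of $X$.

The local module is induced from a top space, which is $V_a$ at $z_a$ and the trivial module $\mathbb C|0\rangle$ at $t_j$. On the top space, all positive modes and $\beta[0],\gamma[0]$ vanish, $X[0]$ acts as $X$, and $a_H[0]=-(\lambda_p,H)$. Let $\mathcal M$ be the graded tensor product of the local modules. Its top space is $V$.

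The mode $[m]$ at $y_p$ corresponds to $(s-y_p)^m$. Summing over the Laurent expansions of a function $F$ at all points gives operators $J_F,a_F,\beta_F,\gamma_F$ on $\mathcal M$. There is a unique linear map $\varphi:\mathcal M\to V$, equal to the identity on $V$, such that

$$\begin{aligned}
\varphi J_F&=\chi_{\theta+d}(F)\,\varphi, & \varphi\gamma_F&=0 && (F\in\mathcal A),\\
\varphi a_F&=-\chi_\theta(F)\,\varphi, & \varphi\beta_F&=0 && (F\in\mathcal B).
\end{aligned} \tag{3.5}$$

Indeed, these operators have no central terms in their brackets, by (3.2), and they complement the non-negative modes. The Poincaré–Birkhoff–Witt theorem therefore applies.

The map $\varphi$ is a product of a current, a boson and a ghost factor. The ghost factor $\varphi^{\rm gh}$ vanishes unless the numbers of $\beta$'s and $\gamma$'s agree. It obeys Wick's theorem with contraction

$$\varphi^{\rm gh}\big(\beta_X[-1]^{(p)}\gamma_Y[-1]^{(q)}|0\rangle\big)=-(Y,R(y_q-y_p)X), \tag{3.6}$$

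where $R_0$ replaces $R$ when $p=q$.

Let $T_p$ be the ghost translation operator at $y_p$. It kills the top space and satisfies $[T_p,A[m]]=-mA[m-1]$ for $A=\beta,\gamma$. With an orthonormal basis $H_i$ of $\mathfrak h$, define at $y_p$

$$\mathcal T_p=\sum_{m\ge0}\big(J^I[-m-1]J_I[m]-a_{H_i}[-m-1]a_{H_i}[m]\big)-\kappa T_p.$$

The Sugawara relations give $[\mathcal T_p,A[m]]=\kappa mA[m-1]$ for all four fields. We claim that

$$\varphi\,\mathcal T_p=(G_p-g_p-\kappa\partial_{y_p})\,\varphi, \tag{3.7}$$

with $G_p=0$ at the points $t_j$.

To see this, differentiate (3.5) in $y_p$ for a spanning function $F$. The derivative of its Laurent expansions has two parts. One is the expansion of $\partial_{y_p}F$, which lies in the same algebra and has no residues. The other is the expansion of $F'$ at $y_p$ alone, and the commutator with $\mathcal T_p$ cancels it. Hence $\varphi\mathcal T_p+\kappa\partial_{y_p}\varphi$ again satisfies (3.5), and it suffices to evaluate it on $w\in V$.

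Applying (3.5) with $F=R(s-z_a)J^I$ to $J_I^{(a)}w$ gives

$$\varphi\big(J^I[-1]^{(a)}J_I^{(a)}w\big)=(\theta+d)^{(a)}w-d^{(a)}w-\sum_{b\ne a}r_{ba}(z_b-z_a)w=G_aw.$$

The same calculation for the boson gives $g_p$. This proves (3.7). Applied to the ghosts alone, the argument gives $\varphi^{\rm gh}T_p=\partial_{y_p}\varphi^{\rm gh}$.

**Bethe vectors.** Let $e_\delta,f_\delta$ be dual root vectors for the positive roots $\delta$. We define

$$u_j=\Big(f_j[-1]+\sum_{\delta>0}\beta_{[f_j,e_\delta]}[-1]\,\gamma_{f_\delta}[-1]\Big)|0\rangle,\qquad \omega=\varphi(v\otimes u_1\otimes\cdots\otimes u_n). \tag{3.8}$$

This vector is a finite explicit sum. Write $X(t)$ for an insertion of $X[-1]|0\rangle$ at $t$. By (3.5), the current correlators are fixed by $\langle w\rangle=w$ and

$$\begin{aligned}
\Big\langle X(t)\prod_lX_l(t_l)\,w\Big\rangle={}&\Big\langle\prod_lX_l(t_l)\,\Big[(\theta+d,X)-\sum_a\big(R(z_a-t)X\big)^{(a)}\Big]w\Big\rangle\\
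&-\sum_l\Big\langle[R(t_l-t)X,X_l](t_l)\prod_{m\ne l}X_m(t_m)\,w\Big\rangle\\
&-k\sum_l\big(R'(t_l-t)X,X_l\big)\Big\langle\prod_{m\ne l}X_m(t_m)\,w\Big\rangle .
\end{aligned} \tag{3.9}$$

Let $M_j:\mathfrak b\to\mathfrak b$ equal $\operatorname{ad}f_j$ on $\mathfrak n$ and zero on $\mathfrak h$. Wick's theorem gives

$$\omega=\sum_{K\subset\{1,\dots,n\}}D_K\,\Big\langle\prod_{j\notin K}f_j(t_j)\,v\Big\rangle, \tag{3.10}$$

$$D_K=\sum_{\pi\in\operatorname{Sym}K}\ \prod_{(j_1\cdots j_m)}\Big(-\operatorname{tr}_{\mathfrak b}\,M_{j_1}R(t_{j_1}-t_{j_2})\cdots M_{j_m}R(t_{j_m}-t_{j_1})\Big). \tag{3.11}$$

The product is over the cycles of $\pi$, with $R_0$ in a cycle of length one.

By (3.9), taking the residue at $t_j=z_a$ removes the variable $t_j$ and applies $f_j^{(a)}$ to $v$. Iterated residues of the Bethe vectors therefore span $V$.

## 4. Off-shell Gaudin Equation

Let $x_\mu\in\mathfrak b$ and $x^\mu\in\mathfrak h\oplus\mathfrak n_-$ be dual bases, and write $\gamma^\mu=\gamma_{x^\mu}$. At each point put

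$$N_X[m]=\sum_l:\!\beta_{[X,x_\mu]}[l]\,\gamma^\mu[m-l-1]\!:\,,$$

$$Q_p=\sum_m\big(x_\mu[m]+a_{x_\mu}[m]\big)\gamma^\mu[-m-1]-\tfrac12\sum_{m,l}:\!\gamma^\mu[m]\gamma^\nu[l]\beta_{[x_\mu,x_\nu]}[-m-l-2]\!:\,,$$

and let $Q=\sum_pQ_p$. The cubic term kills the ghost vacuum, and

$$\{Q_p,\beta_X[m]\}=X[m]+a_X[m]+N_X[m]. \tag{4.1}$$

The off-shell equation follows from one global and two local identities.

**The global identity** is

$$\varphi\,Q=0. \tag{4.2}$$

Let $F\in\mathcal B$. Since $[N_F,\beta_{F_1}]=\beta_{[F,F_1]}$ and $[N_F,\gamma_{F_1}]=\gamma_{[F,F_1]}$, the functional $\varphi^{\rm gh}N_F$ obeys the ghost identities in (3.5). It is therefore a multiple of $\varphi^{\rm gh}$.

For $F=R(s-y_p)X$, equations (3.6) and (3.3) show that the multiple is

$$\varphi^{\rm gh}(N_X[-1]|0\rangle)=-\operatorname{tr}_{\mathfrak b}(R_0\operatorname{ad}X)=-(d,X).$$

This does not depend on $y_p$. Since $\varphi^{\rm gh}T_p=\partial_{y_p}\varphi^{\rm gh}$, the multiple vanishes for the derivatives of $F$. Thus $\varphi N_F=-\chi_d(F)\varphi$, and

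$$\varphi\,Q\beta_F=\varphi\,\{Q,\beta_F\}=(\chi_{\theta+d}-\chi_\theta-\chi_d)(F)\,\varphi=0.$$

The space $\mathcal M$ is spanned by the images of the $\beta_F$ and by vectors containing no $\beta$. On the latter, $Q$ produces more $\gamma$'s than $\beta$'s, so $\varphi Q$ vanishes there too. This proves (4.2).

**The identity at $z_a$** is

$$Q_av_a=0,\qquad Q_a\xi_a=\mathcal T_av_a,\qquad\text{where }\ \xi_a=\beta_{x_\mu}[-1]\,x^\mu v_a. \tag{4.3}$$

The first equation holds because $x_\mu[0]+a_{x_\mu}[0]$ kills $v_a$. For the second, note that $\mathcal T_av_a=(x_\mu[-1]+a_{x_\mu}[-1])x^\mu v_a$. By (4.1),

$$Q_a\xi_a-\mathcal T_av_a=-\Big(\beta_{[x_\nu,x_\mu]}[-1]\,x^\mu+\beta_{x_\mu}[-1]\,[x_\nu,x^\mu]\Big)\gamma^\nu[-1]\,v_a .$$

This vanishes because $x_\mu\otimes x^\mu\in\mathfrak b\otimes\mathfrak g/\mathfrak n$ is $\mathfrak b$-invariant and $\mathfrak nv_a=0$.

**The identity at $t_j$** is

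$$Q_ju_j=\mathcal T_j\,\gamma_{f_j}[-1]|0\rangle. \tag{4.4}$$

Drop the index $j$. Put $c=x_\mu\gamma^\mu[-1]=c_{\mathfrak h}+c_{\mathfrak n}$, and write $[c,c]=[x_\mu,x_\nu]\gamma^\mu[-1]\gamma^\nu[-1]$. Directly from the definition of $Q$,

$$Qf[-1]|0\rangle=\Big(\sum_\delta[e_\delta,f][-1]\gamma_{f_\delta}[-1]+k\gamma_f[-2]\Big)|0\rangle,$$

$$Q\,c|0\rangle=-\big(\tfrac12[c,c]+c\,\gamma_\alpha[-1]\big)|0\rangle .$$

Together with (4.1), these formulas give four kinds of terms in $Qu$.

The terms containing a current cancel, since $[e_\delta,f]+[f,e_\delta]=0$. The boson contributes $-a_\alpha[-1]\gamma_f[-1]$, because $[f,e]=-\alpha$.

The terms cubic in the ghosts are $\beta[-1]$ evaluated on

$$-[[f,c_{\mathfrak n}],c]+\tfrac12[f,[c,c]]+[f,c_{\mathfrak n}]\,\gamma_\alpha[-1].$$

By the Jacobi identity the middle term is $[[f,c],c]$. Also $[f,c_{\mathfrak h}]=\gamma_\alpha[-1]f$. The sum is therefore $\gamma_\alpha[-1][f,c_{\mathfrak n}]+[f,c_{\mathfrak n}]\gamma_\alpha[-1]=0$.

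Finally, commuting $N_{[f,e_\delta]}[-1]$ through $\gamma_{f_\delta}[-1]$ adds $\operatorname{tr}_{\mathfrak n}(\operatorname{ad}e\operatorname{ad}f)$ to the coefficient $k$ of $\gamma_f[-2]$. To compute this trace, note that the root spaces with $\delta>0$, $\delta\neq\alpha$, and their opposites form dual, hence isomorphic, $\mathfrak{sl}_2$-modules. They contribute equally to the full trace $2h^\vee$. The spaces $\mathbb Ce$, $\mathfrak h$ and $\mathbb Cf$ contribute $(\alpha,\alpha)$, $(\alpha,\alpha)$ and $0$. The trace over $\mathfrak n$ is therefore $h^\vee$.

Since $k+h^\vee=-\kappa$, we obtain $Qu=-(\kappa\gamma_f[-2]+a_\alpha[-1]\gamma_f[-1])|0\rangle$, which is (4.4).

We now combine the three identities. Let $w=v\otimes u_1\otimes\cdots\otimes u_n$. Form $w_a$ by replacing $v_a$ with $\xi_a$, and form $w_{aj}$ by also replacing $u_j$ with $\gamma_{f_j}[-1]|0\rangle$. Since $\xi_a$ is odd,

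$$0=\varphi(Qw_a)=\varphi(\mathcal T_aw)-\sum_j\varphi(\mathcal T_jw_{aj}).$$

Substituting (3.7) gives the main result.

*For every $r$-matrix with an invariant Borel subalgebra, all highest weight modules and all $\kappa\in\mathbb C$, the vector (3.10) satisfies the off-shell equation (1.4), with $g_p$ given by (3.1) and $\eta_{aj}=\varphi(w_{aj})$.*

In particular, at $\kappa=0$,

$$G_a\,\omega=g_a\,\omega\qquad\text{whenever}\quad g_j=0\ \text{ for }j=1,\dots,n. \tag{4.5}$$

By Section 2, this covers all rational and trigonometric $r$-matrices.

**Examples.** For $A_2^{(2)}$, use the trace form on $\mathfrak{sl}_3$ and the generators of [8]. Then $R(u)$ equals $2\coth2u$ on $H$, $2e^{\pm2u}/\sinh2u$ on $U^\pm$, and $2/\sinh2u$ on the other five generators. The upper triangular Borel subalgebra is invariant, and

$$R(u)E_{21}=\frac{e^{-u}}{\sinh u}E_{21}-\frac{e^{-u}}{\cosh u}E_{32}.$$

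Take all $f_j=E_{21}$. The loops (3.11) and the scalar terms of (3.9) vanish by weight. The remaining terms give the Bethe vectors of [8], whose second creation operator comes from $[E_{32},E_{21}]=E_{31}$. For vector representations, (3.1) gives the Bethe equations of [8]:

$$g_j=\sum_{l\neq j}\big(2\coth(t_j-t_l)-\tanh(t_j-t_l)\big)-\sum_a\coth(t_j-z_a)=0.$$

The simplest nontrivial triple gives the seven-vertex matrix of $\mathfrak{sl}_2$,

$$r(u)=\tfrac12\coth u\;h\otimes h+\frac{e\otimes f+f\otimes e}{\sinh u}+\rho\sinh u\;e\otimes e.$$

Put $B(t)=\sum_a\big(f^{(a)}/\sinh(t-z_a)+\rho\sinh(t-z_a)e^{(a)}\big)$. For $n=2$ and $\theta=0$,

$$\omega=B(t_2)B(t_1)v+\rho\Big[\sinh(t_1-t_2)\sum_a\lambda_a(h)\coth(t_2-z_a)+(\kappa+2)\cosh(t_1-t_2)\Big]v .$$

Unlike the weight-conserving case, the Bethe vector depends on $\kappa$.

## 5. Knizhnik–Zamolodchikov equation

By (2.1), the form $\sum_pg_p\,dy_p$ is closed. Let $\mathcal S$ be a primitive and put $\mathcal X=e^{\mathcal S/\kappa}$. Equation (1.4) becomes

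$$(\kappa\partial_{z_a}-G_a)(\mathcal X\omega)=\kappa\sum_j\partial_{t_j}(\mathcal X\eta_{aj}). \tag{5.1}$$

Hence *for every rational or trigonometric $r$-matrix and every $\kappa\ne0$, the integral*

$$\Psi(z)=\int\mathcal X\,\omega\;dt_1\cdots dt_n \tag{5.2}$$

*over a horizontal family of twisted cycles solves (1.3).*

We now turn to completeness for the matrices (2.4), (2.5), with $\theta\in\mathfrak h_0$. Put $\Lambda=\sum_a\lambda_a$, and say that a vector of weight $\Lambda-\nu$ has *depth* $\nu(\varpi)$. The Hamiltonians do not increase the depth. They therefore preserve the finite-dimensional space $V_{\le L}$ of vectors of depth at most $L$, for any fixed $L$.

**Contours.** Choose a basis of $V_{\le L}$ consisting of monomials in simple root vectors,

$$\mathsf m=\bigotimes_af_{a,1}f_{a,2}\cdots f_{a,n_a}v_a.$$

It is enough to work near a point with $0<\operatorname{Im}z_1<\dots<\operatorname{Im}z_N<2\pi$.

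Attach a variable $t_j$ to each factor $f_{a,i}$. Let it run along a thin loop that comes horizontally from $-\infty$, turns counterclockwise around $z_a$, and returns. The loops are disjoint and lie in the strip $0<\operatorname{Im}t<2\pi$. Those around $z_a$ are nested, with the loop of $f_{a,1}$ outermost.

The product $C_{\mathsf m}$ of the loops is contractible, so $\mathcal S$ has a single-valued branch on it. All our functions grow at most exponentially, so

$$\Psi_{\mathsf m}(z;\epsilon)=\int_{C_{\mathsf m}}e^{\epsilon\sum_jt_j}\,\mathcal X\,\omega\;dt \tag{5.3}$$

converges for large $\operatorname{Re}\epsilon$. By (5.1),

$$(\kappa\partial_{z_a}-G_a)\Psi_{\mathsf m}=-\kappa\epsilon\sum_j\int_{C_{\mathsf m}}e^{\epsilon\sum t}\,\mathcal X\,\eta_{aj}\,dt. \tag{5.4}$$

**Continuation to $\epsilon=0$.** Suppose the variables of a nonempty subset $K$ move to $-\infty$ together. In $\sum_{j\in K}g_j$ their mutual terms cancel by skew-symmetry, and the sum tends to

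$$q_K=-\Big(\alpha_K,\ \theta+\big(S-\tfrac12\big)\big(\Lambda-\alpha_{K^c}\big)\Big). \tag{5.5}$$

Here $\alpha_K=\sum_{j\in K}\alpha_j$, and all weights are restricted to $\mathfrak h_0$.

Cut each loop into a compact part and two tails $\operatorname{Re}t\le-b$, with $b$ large. Order the variables lying on tails as $-b\ge\operatorname{Re}t_{j_1}\ge\dots\ge\operatorname{Re}t_{j_m}$. Use the coordinates

$$x_i=\exp\big(\operatorname{Re}(t_{j_i}-t_{j_{i-1}})/\ell\big)\in(0,1],\qquad \operatorname{Re}t_{j_0}=-b.$$

The tails have distinct heights modulo $2\pi$, so the denominators in (2.4) do not vanish on the closed cube. Each integrand in (5.3) and (5.4) therefore has the form

$$\prod_ix_i^{\,\ell(|K_i|\epsilon+q_{K_i}/\kappa)+m_i}\,\frac{dx_i}{x_i}\ \times\ (\text{analytic on the closed cube}), \tag{5.6}$$

with $K_i=\{j_i,\dots,j_m\}$ and integers $m_i$. Integration by parts continues the integrals meromorphically in all parameters. Poles occur only where an exponent in (5.6) is a non-positive integer. If no pole passes through $\epsilon=0$, then (5.4) shows that $\Psi_{\mathsf m}=\Psi_{\mathsf m}(z;0)$ solves (1.3).

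**The leading part.** Since $R^\tau$ raises the degree, $\omega$ is the sum of a leading part $\omega^{\rm st}$, built from $R^{\rm st}$, and terms of smaller depth. The same holds for $\eta_{aj}$.

In $\omega^{\rm st}$ the loops (3.11) and the scalar terms of (3.9) vanish by degree. So $\omega^{\rm st}$ is independent of $\kappa$. It is a sum over forests in which each $t_j$ is joined to some $z_a$ by factors $R^{\rm st}|_{\mathfrak n_-}$.

The vector $\eta^{\rm st}_{aj}$ has in addition one chain of ghost contractions from $z_a$ to $t_j$. This chain involves only $R^{\rm st}|_{\mathfrak n}$, because $M_l$ and $\gamma_{f_j}$ annihilate Cartan components.

On $\mathfrak n\oplus\mathfrak n_-$, formula (2.4) gives $R^{\rm st}(u)=O(e^{-|\operatorname{Re}u|/\ell})$. Therefore, on $C_{\mathsf m}$,

$$\omega^{\rm st},\ \eta^{\rm st}_{aj}=O\big(e^{-\max_l|\operatorname{Re}t_l|/\ell}\big). \tag{5.7}$$

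For these parts we may thus take $m_i=1$ in (5.6).

It follows that $\Psi^{\rm st}_{\mathsf m}=\int_{C_{\mathsf m}}\mathcal X\omega^{\rm st}dt$ converges absolutely for large $|\kappa|$. It is meromorphic in $1/\kappa\in\mathbb C$ and holomorphic at $1/\kappa=0$, where $\mathcal X=1$. At that point we integrate over the innermost loops first. Each integration picks up only the residue at the corresponding $z_a$, so

$$\Psi^{\rm st}_{\mathsf m}\big|_{1/\kappa=0}=(2\pi i)^n\,\mathsf m. \tag{5.8}$$

The determinant of the vectors $\Psi^{\rm st}_{\mathsf m}$ is therefore finite and nonzero for $1/\kappa$ outside a discrete set. The matrix of the $\Psi_{\mathsf m}$ is block triangular with respect to depth, and has the same determinant.

If $\Gamma_1=\emptyset$, then $\Psi_{\mathsf m}=\Psi^{\rm st}_{\mathsf m}$ and we have a basis of solutions. If $\Gamma_1\neq\emptyset$ and all $q_K\ne0$, we also exclude the discrete set where some $\ell q_K/\kappa$ is an integer, and we again have a basis.

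**Resonant weights.** Suppose finally that some $q_K$ vanishes. Since $S$ is skew,

$$\big(\alpha_K,(S-\tfrac12)\alpha_K\big)=-\tfrac12(\alpha_K,\alpha_K)\ne0,$$

so each $q_K$ is a nonconstant affine function of $\Lambda$. Replace the $V_a$ by Verma modules, enlarging the excluded set accordingly. Replace $\lambda_1$ by $\lambda_1+x\nu$, with $\nu\in\mathfrak h_0$ generic.

The matrix $\mathbf\Psi(z,x)$ of the integrals is then meromorphic in $x$. It is invertible for small $x\neq0$, because its diagonal blocks are holomorphic and invertible at $x=0$. The product $\mathbf\Psi(z,x)\mathbf\Psi(z^0,x)^{-1}$ is the fundamental solution normalized at $z^0$, so it is holomorphic at $x=0$. Taking its constant term and projecting to $V$ gives every solution.

We have proved the following. *Fix a trigonometric $r$-matrix, highest weight modules and $L$. For all $1/\kappa$ outside a discrete set:*

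- *If $\Gamma_1=\emptyset$, the integrals $\Psi_{\mathsf m}$ form a basis of the $V_{\le L}$-valued solutions of (1.3). This includes all twisted affine types, with no condition on the weights.*
- *For any triple, the same is true if all the numbers (5.5) are nonzero. This excludes only finitely many hyperplanes of highest weights.*
- *On those hyperplanes, every solution is a finite linear combination of Laurent coefficients in $x$ of the integrals with shifted highest weight.*

The first statement also holds for the equation of [8] in its original gauge, where $R(u)=4e^{(2u/3)\operatorname{ad}H}R^{\rm st}(4u)$. There $R|_{\mathfrak n_-}$ is $O(e^{-2\operatorname{Re}u})$ as $\operatorname{Re}u\to+\infty$ and bounded as $\operatorname{Re}u\to-\infty$, while $R|_{\mathfrak n}$ behaves in the opposite way. Current chains run from $t_j$ to $z_a$ and ghost chains run from $z_a$ to $t_j$, so the estimate (5.7) persists. The rest of the proof applies in a strip of height $\pi/2$.

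## 6. Conclusion

The off-shell Bethe Ansatz needs only a Borel subalgebra preserved by the $r$-matrix, and such a subalgebra exists exactly in the non-elliptic cases. Formula (3.10) thus extends the $A_2^{(2)}$ construction of [8] to all rational and trigonometric solutions of the classical Yang–Baxter equation, including those that do not conserve weights. In the trigonometric case its integrals determine all solutions of the KZ equations at generic coupling. For Coxeter automorphisms, this answers the question raised in [9].

We have not proved completeness of the integrals for rational $r$-matrices, and we have considered only the quadratic Hamiltonians. The vector in (4.5) may vanish at particular Bethe roots. A basis of eigenvectors cannot exist in this generality: for the seven-vertex matrix with two spins $1/2$, the operator $G_1$ is a Jordan block on the span of $v$ and $f^{(1)}f^{(2)}v$.

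## References

1. A. A. Belavin and V. G. Drinfeld, Funct. Anal. Appl. 16 (1982) 159.
2. M. Gaudin, J. Physique 37 (1976) 1087.
3. V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B 247 (1984) 83.
4. V. Schechtman and A. Varchenko, Invent. Math. 106 (1991) 139.
5. H. Babujian and R. Flume, Mod. Phys. Lett. A 9 (1994) 2029.
6. B. Feigin, E. Frenkel and N. Reshetikhin, Commun. Math. Phys. 166 (1994) 27.
7. Y. Markov and A. Varchenko, arXiv:math/0103226.
8. V. Kurak and A. Lima-Santos, *$A_2^{(2)}$ Gaudin model and its associated Knizhnik–Zamolodchikov equation*, arXiv preprint (2004).
9. B. Vicedo and C. Young, arXiv:1409.6937.
10. A. Varchenko and C. Young, arXiv:1603.07125.
11. T. Skrypnyk, Nucl. Phys. B 891 (2015) 200; 913 (2016) 327.
12. A. Stolin, Commun. Math. Phys. 141 (1991) 533.
13. N. Cirilo António, N. Manojlović and A. Stolin, arXiv:1002.4951.
14. T. Skrypnyk and N. Manojlović, Nucl. Phys. B 967 (2021) 115424.
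15. P. Etingof and O. Schiffmann, arXiv:math/9908115.
16. E. K. Sklyanin and T. Takebe, Phys. Lett. A 219 (1996) 217.
17. G. Kuroki and T. Takebe, Commun. Math. Phys. 190 (1997) 1.
18. T. R. Ramadas, Ann. of Math. 169 (2009) 1; P. Belkale, J. Math. Pures Appl. 98 (2012) 367.
19. B. Feigin and E. Frenkel, Phys. Lett. B 246 (1990) 75; E. Frenkel and D. Ben-Zvi, *Vertex Algebras and Algebraic Curves*, 2nd ed., AMS, 2004, Chapter 15.
20. G. Felder and C. Wieczerkowski, Commun. Math. Phys. 138 (1991) 583.
21. V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
22. F. Montaner, A. Stolin and E. Zelmanov, arXiv:1001.4824.
23. I. Pop and A. Stolin, arXiv:0806.2053, Section 2.
24. A. Borel and J. Tits, Invent. Math. 12 (1971) 95.
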